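# The Character Triple Conjecture with Galois action, via Morita equivalences over $\mathbb Z_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi proved Späth's Character Triple Conjecture for $p$-solvable groups. We show that the blocks of chain stabilisers cancel in canonical pairs, and that paired blocks are equivariantly Morita equivalent over $\mathbb Z_p$. This gives a single bijection that respects automorphisms, Galois automorphisms, Clifford theory, local Schur indices and residues. The result holds in any finite group for blocks covering a nilpotent block of non-central defect. For $p=2$ we also prove the conjecture for blocks covering a block with non-central abelian defect groups.

## 1. Introduction

Fix a prime $p$, finite groups $G\trianglelefteq A$, and a $p$-subgroup $Z\le Z(G)$. Replacing $A$ by $N_A(Z)$, we assume $Z\trianglelefteq A$. A *chain* of length $n$ is a sequence $\sigma=(Z=R_0<\dots<R_n)$ of $p$-subgroups of $G$, all normal in $R_n$. Subscripts denote stabilisers. For $\vartheta\in\operatorname{Irr}(K)$ write $|K|/\vartheta(1)=p^{d(\vartheta)}r(\vartheta)$ with $p\nmid r(\vartheta)$.

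For a set $\mathcal B$ of blocks of $G$, let $\mathcal C^d(\mathcal B)_+$, respectively $\mathcal C^d(\mathcal B)_-$, be the set of pairs $(\sigma,\vartheta)$ with $\sigma$ of even, respectively odd, length, $\vartheta\in\operatorname{Irr}(G_\sigma)$, $d(\vartheta)=d$ and $\operatorname{bl}(\vartheta)^G\in\mathcal B$.

Let $B$ be a block of $G$ with defect groups larger than $Z$. The Character Triple Conjecture (CTC) [Sp, Conjecture 6.3] asks for $A_B$-equivariant bijections $\mathcal C^d(B)_+/G\to\mathcal C^d(B)_-/G$ under which corresponding character triples are $G$-block isomorphic. This relation is written $\sim_G$; see [R1, Definition 2.1].

### Previous results

* For $p$-solvable groups, Robinson [Rob] proved Dade's Projective Conjecture. Turull [Tu] proved its numerical refinements by residues, $p$-adic fields of values and Schur indices.
* Rossi [R1] proved CTC with residues for $p$-solvable groups, expressly leaving aside Galois automorphisms and Schur indices.
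* Rossi [R3] reduced CTC to quasisimple groups and proved it for blocks covering nilpotent blocks of non-central defect. This uses equivalences of Külshammer–Puig [KP] and Puig–Zhou [PZ] over large coefficient rings, without Galois action.
* For $p=2$, Rossi [R2] proved CTC for characters of maximal defect, and hence for blocks with abelian defect groups.
* Chen [C1] obtained a Galois-equivariant correspondence with block relations for height zero characters of $p$-extensions of blocks of central defect. Descent results for individual blocks appear in [KL, Mi].

### New results

Characters take values in $\overline{\mathbb Q}_p$. Put $\mathcal H=\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$; it acts on each cyclotomic field as Navarro's group [N2]. We identify blocks with their idempotents. For a block $\beta$ of $K$, the sum $[\beta]$ of its $\mathcal H$-conjugates is a block of $\mathbb Z_pK$.

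**Theorem A.** *Let $B$ be a block of $G$ and $\mathcal B$ its $A\times\mathcal H$-orbit. Assume:*

$(\ast)$ *for some $N\trianglelefteq A$ with $N\le G$, the block $B$ covers a nilpotent block of $N$ whose defect groups are not contained in $Z$.*

*This holds whenever a defect group of $B$ meets the $p$-solvable radical of $G$ in more than $Z$. In particular, it holds for every block of a $p$-solvable group with defect groups larger than $Z$.*

**(1)** *There is a canonical $A\times\mathcal H$-equivariant perfect matching on the $G$-orbits of pairs $(\sigma,\beta)$, where $\beta$ is a block of $G_\sigma$ and $\beta^G\in\mathcal B$. Matched orbits have representatives $(\sigma,\beta)$ and $(\tau,\beta')$ such that $\tau$ is $\sigma$ with one term inserted, $\beta'^{\,G_\sigma}=\beta$, and*
$$\mathbb Z_pG_\sigma[\beta]\quad\text{and}\quad\mathbb Z_pG_\tau[\beta']\quad\text{are Morita equivalent.}$$
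*The equivalence extends to the stabilisers of $[\beta]$ in $A_\sigma$ and of $[\beta']$ in $A_\tau$. The blocks $\beta,\beta'$ have a common defect group and the same decomposition matrix.*

**(2)** *For each $d$, these equivalences induce an $A\times\mathcal H$-equivariant bijection*
$$\Omega:\mathcal C^d(\mathcal B)_+/G\longrightarrow\mathcal C^d(\mathcal B)_-/G$$
*that preserves the induced block of $G$. Corresponding orbits have representatives $(\sigma,\vartheta)$ and $(\tau,\chi)$, with $\tau$ the longer chain, such that:*

* (a) $(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(A_{\tau,\chi},G_\tau,\chi)$;
* (b) $(A_{\sigma,\vartheta^{\mathcal H}},G_\sigma,\vartheta)_{\mathcal H}\ge_b(A_{\tau,\chi^{\mathcal H}},G_\tau,\chi)_{\mathcal H}$;
* (c) $\mathbb Q_p(\vartheta)=\mathbb Q_p(\chi)$, *and $\vartheta,\chi$ define the same element of the Brauer group of this field, so they have the same Schur index over $\mathbb Q_p$;*
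* (d) $r(\vartheta)\equiv\pm r(\chi)\pmod p$.

The block relation of $\mathcal H$-triples in (b) is recalled in Section 6. Taking $G$ to be $p$-solvable, forgetting $\mathcal H$ and keeping only (a) and (d) gives the main theorems of [R1].

Theorem A rests on a result about Brauer correspondents, which needs one definition. Let $K\trianglelefteq A$, $H\le A$ and $L=K\cap H$, and let $\Lambda$ be a coefficient ring. An **$H$-bimodule** is a $(\Lambda K,\Lambda L)$-bimodule $X$, free of finite rank over $\Lambda$, with an additive action of $H$ such that
$${}^h(axa')={}^ha\,{}^hx\,{}^ha',\qquad {}^lx=lxl^{-1}\quad(l\in L).$$
Equivalently, $X$ is a module for $\Delta(K,H)=\{(gh,h):g\in K,\ h\in H\}\cong K\rtimes H$. For $K\le J\le KH$ put
$$X_J=\operatorname{Ind}_{\Delta(K,J\cap H)}^{J\times(J\cap H)}X\cong\Lambda J\otimes_{\Lambda K}X\cong X\otimes_{\Lambda L}\Lambda(J\cap H).$$
If $X$ is a Morita $(\Lambda Kb,\Lambda Le)$-bimodule for $H$-stable central idempotents $b,e$, then $X_J$ is a Morita $(\Lambda Jb,\Lambda(J\cap H)e)$-bimodule [Ma, Theorem 3.4].

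**Theorem B.** *Let $N\le G$ be normal subgroups of a finite group $A$. Let $\beta$ be a block of $G$ with defect group $D$ that covers a nilpotent block of $N$, and suppose $A$ fixes $[\beta]$. Put $P=D\cap N$, and $J'=N_J(P)$ for $J\le A$. Let $\beta'$ be the Brauer correspondent of $\beta$ in $G'$.*

*Then $A=GA'$, the group $A'$ fixes $[\beta']$, and there is a Morita $(\mathbb Z_pG[\beta],\mathbb Z_pG'[\beta'])$-bimodule $X$ which is an $A'$-bimodule such that:*

* (i) *$C_A(G)$ acts trivially on $X$;*
* (ii) *for $G\le J\le A_\beta$, after extension of scalars $X_J$ takes each block $\gamma'$ of $J'$ covering $\beta'$ to $\gamma'^{\,J}$;*
* (iii) *there is $\kappa\in\pm1+p\mathbb Z_p$ with $|G|/\vartheta(1)=\kappa\,|G'|/\chi(1)$ whenever $\vartheta\in\operatorname{Irr}(\beta)$ and $\chi\in\operatorname{Irr}(\beta')$ correspond.*

Together with Section 6, this extends the correspondence of [C1] to all heights and all nilpotent blocks. The matching also gives new cases of CTC itself.

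**Theorem C.** *Let $p=2$. Suppose that, for some $N\trianglelefteq A$ with $N\le G$, a defect group of $B$ meets $N$ in an abelian group not contained in $Z$. Then CTC holds for $B$. The same is true for odd $p$ if all subgroups of $N$ satisfy the inductive Alperin–McKay statement* (iAM) *of Section 7.*

Here the defect groups of $B$ need not be abelian. The case $N=G$ is the abelian defect theorem of [R2]. Theorems A and B do not use the classification of finite simple groups, whereas Theorem C does.

Two examples, with $Z=1$, show the limits of Theorem A.

* Part (1) fails without $(\ast)$. For $A_5$ and $p=2$, the chain stabilisers are $A_5,A_4,V_4,V_4$, and the principal block of $A_5$ has no Morita equivalent partner.
* The group $\mathcal H$ cannot be replaced by the absolute Galois group of $\mathbb Q$. For $GL_2(3)$ and $p=3$, there are irrational characters of defect one, while the only other chain stabiliser, the dihedral group of order $12$, has only rational characters.

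## 2. Preliminaries

Let $k=\overline{\mathbb F}_p$, let $\mathcal O=W(k)$, and let $F$ be the Frobenius automorphism of $\mathcal O$. Blocks are taken over $\mathcal O$, bars denote reduction modulo $p$, and $\otimes_K$ means $\otimes_{\mathcal OK}$. We write $M(P)$ for the Brauer quotient of a $P$-module $M$.

The group $\hat A=A\times\langle F\rangle$ acts on $\mathcal OA$, with $F$ acting on coefficients. The groups $\langle F\rangle$ and $\mathcal H$ have the same orbits on blocks. We also allow $H\le\hat A$ in the definition of an $H$-bimodule; the action is then semilinear.

We use standard block theory [Li, N1, Th], including the Fong–Reynolds and Harris–Knörr correspondences. We also use the following facts.

* **(F1)** (Green) Induction from a subnormal subgroup of $p$-power index preserves indecomposability of $\mathcal O$-lattices.
* **(F2)** If $K\trianglelefteq K_1$ has $p$-power index and $b_1$ covers $b$, then $b_1$ is nilpotent if and only if $b$ is nilpotent. This is [KP, 6.5] with Fong–Reynolds.
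* **(F3)** (Puig [P2]; [Li, §8.11]) Let $b$ be a nilpotent block of $K$ with defect group $S$ and source idempotent $i$. Then $i\mathcal OKi\cong\operatorname{End}(W)\otimes\mathcal OS$ as interior $S$-algebras, where $W$ is an indecomposable endopermutation lattice with vertex $S$. Thus $\operatorname{End}(W)(S)=k$ and $\operatorname{rk}W\equiv\pm1\pmod p$. As for any block, $\mathcal OKi$ is a Morita bimodule, and multiplication $\mathcal OKi\otimes_Si\mathcal OK\to\mathcal OKb$ is a split surjection of bimodules.
* **(F4)** (Knörr) If $\beta$ is a block of $G$ with defect group $D$ and $K\trianglelefteq G$, then $D\cap K$ is a defect group of some block of $K$ covered by $\beta$.
* **(F5)** (Lang; see [Ka, §4.1]) A free $\mathcal O$-module of finite rank with a bijective $F$-semilinear operator has a basis of fixed vectors.

The next lemma is a semilinear form of a theorem of Dade and Puig [P1], and we follow Puig's method. A related version, due to Fu, is used in [C1].

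**Lemma 2.1.** *Let $P$ be a $p$-group and $V$ an indecomposable endopermutation $kP$-module with vertex $P$. Let $\Gamma$ be the stabiliser of its isomorphism class in $\operatorname{Aut}(P)\times\langle F\rangle$. There are additive bijections $\psi_\gamma$ of $V$, for $\gamma\in\Gamma$, with $\psi_1=1$,*
$$\psi_\gamma(av)=\gamma(a)\psi_\gamma(v)\quad(a\in kP),\qquad \psi_\gamma\psi_\delta\in\psi_{\gamma\delta}\,(1+\operatorname{rad}\operatorname{End}_{kP}V).$$

*Proof.* A Dade $P$-algebra is a matrix algebra $\mathsf S$ over $k$ with a $P$-action, a $P$-stable basis, and $\mathsf S(P)\ne0$. Then $\mathsf S(P)$ is also a matrix algebra. Suppose a group $\Xi$ acts compatibly on $k$, $P$ and $\mathsf S$. Realising its elements by semilinear bijections of the simple $\mathsf S$-module defines a class $[\mathsf S]\in H^2(\Xi,k^\times)$. We claim that $[\mathsf S]=[\mathsf S(P)]$. Both sides are multiplicative under tensor products.

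The algebra $\mathsf S(Z(P))$ is a Dade $P/Z(P)$-algebra with Brauer quotient $\mathsf S(P)$. By induction, it therefore suffices to treat abelian $P$.

For $R<P$ let $\Omega_R$ be the augmentation ideal of $k[P/R]$. By Dade's classification [Da], the Dade group of $P$ is the direct sum of the cyclic groups generated by the $\Omega_R$. Hence there is a module $W=\bigotimes_R\Omega_R^{\otimes n_R}$ for which $\mathsf S\otimes\operatorname{End}(W)$ has trivial Dade class. Here negative powers mean powers of the dual, and $n_R$ is chosen least nonnegative when $\Omega_R$ has finite order. The exponents are then unique, so they are $\Xi$-invariant. Thus $\Xi$ acts semilinearly on $W$, permuting the factors, and $[\operatorname{End}(W)]=1$. Also $\operatorname{End}(W)(P)=k$.

We may therefore assume that $\mathsf S=\operatorname{End}(M)$ for a permutation module $M$. Since $\operatorname{Hom}(P,k^\times)=1$, the semilinear maps realising $\Xi$ normalise the action of $P$ on $M$. They induce maps on $M(P)$ with the same factor set, and $\mathsf S(P)=\operatorname{End}(M(P))$. This proves the claim.

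Now let $\tilde\Gamma$ be the group of all pairs $(\gamma,\psi)$ satisfying the first displayed condition. Apply the claim to $\Xi=\tilde\Gamma/k^\times$ and $\mathsf S=\operatorname{End}(V)$. As $\mathsf S(P)=k$, the subgroup $k^\times$ has a complement in $\tilde\Gamma$. The complement meets $\operatorname{Aut}_{kP}V=k^\times\times(1+\operatorname{rad}\operatorname{End}_{kP}V)$ in the second factor, because that factor has $p$-power exponent. Choose the $\psi_\gamma$ from this complement. ∎

## 3. The matching

The construction below refines the chain cancellations of Knörr and Robinson [KR]. Let $N\le G$ be normal in $A$. Let $\mathcal B$ be an $A\times\mathcal H$-stable set of blocks of $G$ whose defect groups $D_B$ satisfy $D_B\cap N\not\le Z$.

**Proposition 3.1.** *There is a canonical $A\times\mathcal H$-equivariant perfect matching on the $G$-orbits of pairs $(\sigma,\beta)$ with $\beta^G\in\mathcal B$. Matched orbits have representatives $(\sigma,\beta)$ and $(\tau,\beta')$ such that:*

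* *$\tau$ is $\sigma$ with one term inserted;*
* *$\beta$ and $\beta'$ are Brauer correspondents with a common defect group $D$;*
* *$A_\tau=N_{A_\sigma}(D\cap N)$.*

*Proof.* Take a pair $(\sigma,\beta)$ with $\sigma=(R_0<\dots<R_n)$. Choose a defect group $D$ of $\beta$ and put $P=D\cap N$. Each $R_i$ is normal in $G_\sigma$, so it is a normal subgroup of $D$.

We first show that $P\not\le Z$. Choose a block $f$ of $C_G(R_n)$ with $\beta f=f$. Then $(R_n,f)$ is a Brauer pair for $B=\beta^G$, so it lies in a maximal pair $(D_B,f_B)$. The group $S=D_B\cap G_\sigma$ contains and normalises $R_n$. It therefore fixes $f$, and $\operatorname{Br}_S(f)\neq0$. Thus $\operatorname{Br}_S(\beta)\ne0$, and $S$ is $G_\sigma$-conjugate to a subgroup of $D$. Choose $x\in D_B\cap N$ with $xZ$ a nontrivial central element of $D_B/Z$. Then $x$ normalises every $R_i$, so $x\in(S\cap N)\setminus Z$. Hence $P\not\le Z$.

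Let $i$ be largest with $P\not\le R_i$. Define $\sigma^*$ by deleting $R_iP$ if it is a term of $\sigma$, and by inserting it after $R_i$ otherwise. All terms are normal in $D$, so $\sigma^*$ is a chain.

Let $\sigma_-$ be the shorter and $\sigma_+$ the longer of $\sigma,\sigma^*$. Since $R_iP\cap N=P$, we have $A_{\sigma_+}=N_{A_{\sigma_-}}(P)$. In particular $N_{G_{\sigma_-}}(D)\le G_{\sigma_+}$. By Brauer's first main theorem, block induction is a bijection between the blocks of $G_{\sigma_+}$ and of $G_{\sigma_-}$ with defect group $D$. Let $\beta^*$ be the block of $G_{\sigma^*}$ corresponding to $\beta$. Then $(\beta^*)^G=\beta^G$.

Changing $D$ conjugates $(\sigma^*,\beta^*)$ by an element of $G_\sigma$. Repeating the construction with the same $D$ gives back $(\sigma,\beta)$. Every step commutes with $A\times\mathcal H$. ∎

**Lemma 3.2.** *If $\beta$ is a block of $G_\sigma$ and $\beta^G$ covers a nilpotent block of $N$, then $\beta$ covers a nilpotent block of $N_\sigma$.*

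*Proof.* Let $R$ be the last term of $\sigma$ and put $K=N_\sigma R=NR\cap G_\sigma$. Then $K\trianglelefteq G_\sigma$ and $RC_{NR}(R)\le K\le N_{NR}(R)$. Let $c$ be a block of $K$ covered by $\beta$, and let $\varepsilon$ be the sum of the blocks of $N$ covered by $\beta^G$.

We have $\operatorname{Br}_R(\varepsilon)\bar\beta=\bar\beta$, so $\operatorname{Br}_R(\varepsilon)\bar c\neq0$. Thus $\varepsilon\,c^{NR}\ne0$, and $c^{NR}$ is nilpotent by (F2).

A $c$-Brauer pair $(S,f)$ with $S\ge R$ is also a $c^{NR}$-Brauer pair, so $N_K(S,f)/C_K(S)$ is a $p$-group. Since $R\trianglelefteq K$, Alperin's fusion theorem shows that $c$ is nilpotent. Now apply (F2) to $N_\sigma\trianglelefteq K$. ∎

## 4. A semilinear extension theorem for nilpotent blocks

Let $N\trianglelefteq A$, and let $b$ be a nilpotent block of $N$ with maximal Brauer pair $(P,e)$. Put
$$C=C_N(P),\qquad H=\hat A_{(P,e)},\qquad H_0=H\cap A,\qquad L=H\cap N=PC.$$
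The group $H$ fixes $b$, and $H/H_0$ is infinite cyclic. The algebra $\mathcal OCe$ is a matrix algebra over $\mathcal OZ(P)$. For any primitive idempotent $j$ of it, $j\mathcal OLj=\mathcal OPj\cong\mathcal OP$. Let $m$ and $m'$ be the dimensions of the unique simple modules of $kN\bar b$ and $kL\bar e$.

**Theorem 4.1.** *There is a Morita $(\mathcal ONb,\mathcal OLe)$-bimodule $X$ which is an $H$-bimodule such that:*

* (i) *$C_A(N)$ acts trivially;*
* (ii) *if $N\le J\le NH_0$ and blocks $\gamma$ of $J$ and $\gamma'$ of $J\cap H$ correspond under $X_J$, then $\operatorname{Br}_P(\gamma)\bar e=\bar\gamma'$;*
* (iii) *$X\otimes_L-$ multiplies ranks by $m/m'$, and $\kappa:=|N:L|\,m'/m$ lies in $\pm1+p\mathbb Z_p$.*

As in [KP], we remove an obstruction by restricting it to a subgroup of $p'$-index. Here that subgroup must contain a Frobenius element. We therefore single out the bimodule by a normalisation that is compatible with both Galois action and restriction.

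### Step 1. Idempotents

Let $Q$ be a defect group of the primitive $H_0$-algebra $\mathcal OCe$, with source idempotent $j_Q\in(\mathcal OCe)^Q$ [Th, §18]. Thus $Q$ is a maximal $p$-subgroup of $H_0$ with $\operatorname{Br}_Q(e)\ne0$, and all such subgroups are conjugate.

We have $P\le Q$, and $Q$ is a defect group of $e$ as a block of $LQ$. Hence $Q\cap N=P$. If $L_1/L$ is a Sylow $p$-subgroup of $H_0/L$, a defect group of $e$ in $L_1$ maps onto $L_1/L$. Hence $p\nmid|H_0:LQ|$. Finally, $\operatorname{Br}_Q(b)\ne0$ and $|Q|=|P||NQ:N|$. So $Q$ is a defect group of $b$ as a block of $NQ$, and this block is nilpotent by (F2).

Defect pointed groups are conjugate under $H_0$. By the Frattini argument there is $t\in H$ that generates $H/H_0$, normalises $Q$, and fixes $j_Q$ up to conjugacy in $(\mathcal OC)^Q$.

Choose a primitive idempotent $f\in(\mathcal ONb)^{H_0}$ with $\operatorname{Br}_P(f)=\bar e$, by decomposing $be$. It commutes with $\mathcal OC$, so $u=j_Qf$ is an idempotent. Take an orthogonal decomposition in $(\mathcal ON)^Q$,
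$$u=i_Q+w,\qquad i_Q\text{ primitive},\quad\operatorname{Br}_P(i_Q)=\bar j_Q,\quad\operatorname{Br}_P(w)=0.$$
Choose also a primitive idempotent $i_P\le i_Q$ of $(\mathcal ON)^P$ with $\operatorname{Br}_P(i_P)\neq0$.

**(4.2)** *Every $h\in H$ fixes $u$ and $i_P$ up to conjugacy in $(\mathcal ON)^P$. The element $t$ fixes $u$ and $i_Q$ up to conjugacy in $(\mathcal ON)^Q$.*

To see this, recall that primitive idempotents with the same nonzero image under a homomorphism are conjugate. Thus ${}^hf={}^af$ for a unit $a\in(\mathcal ON)^{H_0}$. Idempotents of equal rank in $\mathcal OCe$ are conjugate, so ${}^hj_Q={}^cj_Q$ for a unit $c\in\mathcal OC$. For $h=t$ we can take $c$ fixed by $Q$. Then ${}^hu={}^{ac}u$. The assertions on $i_P$ and $i_Q$ follow by comparing their images under $\operatorname{Br}_P$.

### Step 2. Standard bimodules

Let $S\in\{P,Q\}$. For an $\mathcal OS$-lattice $W$, put
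$$I(W)=\operatorname{Ind}_{\Delta S}^{\Delta(P,S)}W=W\otimes\mathcal OP,$$
where $\Delta S$ is the diagonal. Here $P$ acts diagonally on the left and on the second factor on the right, and ${}^s(v\otimes x)=sv\otimes{}^sx$. By (F1), every direct summand of $I(W)$ is again of this form.

A Morita $(\mathcal ONb,\mathcal OP)$-bimodule $Y$ is a **standard $S$-bimodule** if it is an $S$-bimodule and $i_SY\cong I(W)$ for some $W$. A standard $Q$-bimodule restricts to a standard $P$-bimodule. For $\lambda\in\operatorname{Hom}(S,\mathcal O^\times)$, let $Y\otimes\lambda$ be the twist of $Y$ through the second projection $\Delta(N,S)\to S$. Twisting replaces $W$ by $W\otimes\lambda$.

**Lemma 4.3.** *Standard $S$-bimodules exist, and any two are twists of one another. The lattice $W$ is an indecomposable endopermutation lattice with vertex $S$.*

*Proof.* Put $K=NS$ and $i=i_S$. The module $\mathcal OKi=\operatorname{Ind}_{\Delta(N,S)}^{K\times S}\mathcal ONi$ is indecomposable by (F1), so $i$ is a source idempotent of $\mathcal OKb$. By (F3) there is a Morita $(\mathcal OKb,\mathcal OS)$-bimodule $Y_1$ with $iY_1\cong\operatorname{Ind}_{\Delta S}^{S\times S}W$, where $W$ is as stated.

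The indecomposable module $Y_1$ is a summand of $\mathcal OKi\otimes_SiY_1$, so it is relatively $\Delta S$-projective. By (F1), $Y_1=\operatorname{Ind}_{\Delta(N,S)}^{K\times S}Y$ for some $Y$.

The modules $iY$ and $I(W)$ have the same induced module for $S\times S$. The module $I(W)$ is indecomposable with vertex $\Delta S$. It is therefore not projective relative to a proper subgroup of $\Delta(P,S)$ containing $P\times P$. Mackey's formula and comparison of ranks give $I(W)\cong{}^g(iY)$ for some $g\in1\times S$ normalising $\Delta(P,S)$. This element also normalises $\Delta(N,S)$. Replace $Y$ by ${}^gY$.

Now $Y$ is projective as a right $\mathcal OP$-module. The isomorphism $\mathcal OKb\to\operatorname{End}_{\mathcal OS}(Y\otimes_P\mathcal OS)$ is graded by $K/N=S/P$. Its identity component is an isomorphism $\mathcal ONb\to\operatorname{End}_{\mathcal OP}(Y)$. Thus $Y$ is standard.

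Let $\tilde Y$ be another standard $S$-bimodule, with lattice $\tilde W$. Taking the identity component of the splitting in (F3) shows that $\mathcal ONi\otimes_Pi\mathcal ON\to\mathcal ONb$ splits $S$-equivariantly. Hence $\Pi=Y^*\otimes_N\tilde Y$ is a summand of
$$(iY)^*\otimes_Pi\tilde Y\cong I(W^*\otimes\tilde W).$$
As an invertible $\mathcal OP$-bimodule, $\Pi$ has rank $|P|$. So $\Pi\cong I(\lambda)$ with $\lambda$ of rank one, and $\tilde Y\cong Y\otimes_P\Pi\cong Y\otimes\lambda$. ∎

### Step 3. Normalisation

For a standard $S$-bimodule $Y$, put $M(Y)=Y\otimes_P\mathcal O$. This is an $\mathcal O[NS]b$-lattice of rank $m$, and $i_SM(Y)\cong W$.

If an idempotent $v\in(\mathcal ON)^P$ has $\operatorname{Br}_P(v)=0$, then modulo $p$ it is a sum of relative traces from proper subgroups of $P$. Taking its trace on $M(Y)$ gives $p\mid\operatorname{rk}vM(Y)$. Consequently $p\nmid\operatorname{rk}uM(Y)$.

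Call $Y$ **normalised** if $S$ acts on $uM(Y)$ with trivial determinant.

**Lemma 4.4.** *Up to isomorphism there is exactly one normalised standard $S$-bimodule.*

*Proof.* For odd $p$ we have $\operatorname{Hom}(S,\mathcal O^\times)=1$, and Lemma 4.3 suffices. Let $p=2$, so that all these characters have values $\pm1$. Fix a standard $Q$-bimodule $Y_0$. The standard $S$-bimodules are the twists $Y_0\otimes\lambda$ of its restriction. Twisting multiplies the determinant on $i_QM(Y_0)$ by $\lambda$, because this lattice has odd rank. It therefore suffices to prove:

*The determinant of $S$ on $wM$ is the same for all $\mathcal O[NS]b$-lattices $M$ of rank $m$.*

The image under $\operatorname{Br}_P$ of the ideal $\operatorname{Tr}_Q^{H_0}\big((\mathcal ON)^Qi_Q(\mathcal ON)^Q\big)$ contains $\bar e$, since $j_Q$ is a source idempotent. As $f$ is primitive, $f$ belongs to this ideal. Thus $\mathcal ONf$ is a summand of $\operatorname{Ind}_{N\rtimes Q}^{N\rtimes H_0}\mathcal ONi_Q$.

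By Mackey's formula and (F1), the $N\rtimes S$-module $\mathcal ONw$ is a direct sum of modules $\operatorname{Ind}_{N\rtimes R}^{N\rtimes S}\mathcal ONv$. Here $h\in H_0$, $R=S\cap{}^hQ\ge P$, and $v\le{}^hi_Q$ is an idempotent of $(\mathcal ON)^R$. Since $(\mathcal ONw)(P)=0$, each $\operatorname{Br}_P(v)$ is zero. Applying $\operatorname{Hom}_{\mathcal ON}(-,M)$ expresses $wM$ as the direct sum of the modules $\operatorname{Ind}_R^S(vM)$. The data $(h,R,v)$ do not depend on $M$.

As a summand of ${}^h(i_QY_0)$, the $R$-bimodule $v\,{}^hY_0$ has the form $I(W_v)$. The rank of $W_v$ is even because $\operatorname{Br}_P(v)=0$. The functor ${}^hY_0\otimes_P-$ is an equivalence from $\mathcal OR$-modules to $\mathcal O[NR]b$-modules, and it multiplies ranks by $m$. So $M|_{NR}\cong{}^hY_0\otimes_P\mu$ for some $\mu$ of rank one. Hence $vM\cong W_v\otimes\mu$, whose determinant is $\det W_v$.

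The determinant of an induced module depends only on the rank and determinant of the inducing module. This proves the assertion. ∎

### Step 4. An action of a subgroup of $p'$-index

Let $Y$ be the normalised standard $Q$-bimodule. Its restriction is the normalised standard $P$-bimodule. By (4.2) and uniqueness, the isomorphism class of the bimodule $Y$ is $H$-stable, and its class as a $Q$-bimodule is $t$-stable.

The group $C_Q(N)$ acts trivially on $Y$. Indeed, an element $q$ of it acts as a bimodule automorphism, hence as right multiplication by some $z\in Z(\mathcal OP)$. On $i_QY\cong W\otimes\mathcal OP$ this says $q\otimes1=1\otimes z$. So $z$ is a scalar, and it has $p$-power order. Its determinant on $uM(Y)$ is $1$ and that lattice has $p'$-rank, so $z=1$.

Steps 1–3 and these remarks apply also to $(L,e)$ in place of $(N,b)$, with the same $H,Q,j_Q,t$. Call the resulting bimodule $Y'$. Let $j\in\mathcal OCe$ be an idempotent lifting $\operatorname{Br}_P(i_P)$. The $P$-bimodule $\mathcal OLj$ is standard, and $P$ acts trivially on $\mathcal OLj\otimes_P\mathcal O$. Thus $Y'\cong\mathcal OLj$ as a bimodule. Put
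$$X=Y\otimes_P(Y')^*.$$
This is an $H$-stable Morita $(\mathcal ONb,\mathcal OLe)$-bimodule, and $Xj\cong Y$.

The diagonal action of $Q$ and conjugation by $L$ agree on $P$, so they make $X$ an $LQ$-bimodule. This structure is $t$-stable. Since $\langle t\rangle$ is infinite cyclic and meets $H_0$ trivially, it extends to
$$T=LQ\rtimes\langle t\rangle.$$
The index $|H:T|=|H_0:LQ|$ is prime to $p$.

The group $C_Q(N)$ acts trivially on $X$. So does the $p'$-part of $Z(N)$, since it acts on $b$ and $e$ by the same scalars. The group $T\cap C_A(N)=C_{LQ}(N)$ is a central extension of a $p$-group by $Z(N)$. It is therefore nilpotent, and its Sylow $p$-subgroup lies in $O_p(LQ)\le Q$. Hence **$T\cap C_A(N)$ acts trivially on $X$.**

### Step 5. Extension to $H$

Let $\mathcal E$ be the group of pairs $(h,\phi)$, where $h\in H$ and $\phi$ is an additive bijection of $X$ with $\phi(axa')={}^ha\,\phi(x)\,{}^ha'$. It is an extension of $H$ by
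$$\operatorname{Aut}(X)=Z(\mathcal ONb)^\times=k^\times\times U,\qquad U=1+\operatorname{rad}Z(\mathcal ONb).$$
Since $L\cap C_A(N)=Z(N)$ acts trivially, there is a homomorphism
$$s:LC_A(N)\to\mathcal E,\qquad lc\mapsto(lc,\ x\mapsto lxl^{-1}).$$
Its image is normal. We need a splitting of $\mathcal E\to H$ that extends $s$.

Write $i_PY\cong I(V)$. The isomorphism class of $V$ is $H$-stable. With $P$ acting on $X$ by conjugation, put
$$\Sigma(X)=\operatorname{Hom}_k(\bar V,\bar X)(P).$$
This is a $(kC,kC)$-bimodule, on which $(\mathcal ON)^P$ and $(\mathcal OL)^P$ act through $\operatorname{Br}_P$. As $i_PXj\cong V\otimes\mathcal OP$, we have isomorphisms of $kZ(P)$-bimodules
$$\bar j\,\Sigma(X)\,\bar j\cong(\operatorname{End}(\bar V)\otimes kP)(P)\cong kZ(P).$$
Since $kC\bar e$ is a matrix algebra over $kZ(P)$, it follows that $\bar e\Sigma(X)\cong kC\bar e$ as bimodules. Let $\xi\in\bar e\Sigma(X)$ correspond to $\bar e$.

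Apply Lemma 2.1 to $\bar V$. Write $\psi_h$ for the map attached to the image of $h\in H$ in $\operatorname{Aut}(P)\times\langle F\rangle$. Let $(h,\phi)$ act on $\bar e\Sigma(X)$ by $\eta\mapsto\phi\eta\psi_h^{-1}$. This is a group action, because $\operatorname{rad}\operatorname{End}_{kP}\bar V=\ker\operatorname{Br}_P$ annihilates $\Sigma(X)$.

The image of $\xi$ under $(h,\phi)$ is another generator commuting with $kC\bar e$. It therefore equals $\zeta(h,\phi)\xi$ for a unique unit $\zeta(h,\phi)\in kZ(P)$. Composing $\zeta$ with the augmentation gives a crossed homomorphism $\mathcal E\to k^\times$. On $k^\times\times U$ this is the first projection. Its kernel $\mathcal E^1$ is therefore a complement to the normal subgroup $k^\times$, and is an extension of $H$ by $U$.

The groups $s(C)$ and $s(C_A(N))$ fix $\xi$. On the $p$-group $s(P)$ the crossed homomorphism is a homomorphism, so it is trivial. Thus $\mathcal E^1$ contains the image of $s$, and we obtain an extension
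$$1\to U\to\mathcal E^1/s(LC_A(N))\to H/LC_A(N)\to1.\tag{4.5}$$

Step 4 gives a homomorphism $T\to\mathcal E$ that agrees with $s$ on $T\cap LC_A(N)$. Composing it with the retraction $\mathcal E\to\mathcal E^1$ splits (4.5) over the image of $T$. This subgroup has finite index prime to $p$. By restriction and corestriction, the class of (4.5) is killed by that index. By Hensel's lemma, the abelian group $U$ is uniquely divisible by every integer prime to $p$. So (4.5) splits.

The preimage of a complement makes $X$ an $H$-bimodule satisfying (i), with $H$ acting through $\mathcal E^1$.

### Step 6. Blocks

Let $J,\gamma,\gamma'$ be as in (ii), and form $\Sigma(X_J)$ using the same $V$. The decomposition $X_J=\bigoplus_{gN\in J/N}gX$ is $P$-stable. Hence $\Sigma(X)$ is a summand of $\Sigma(X_J)$, and the map $a\mapsto a\xi$ is injective on $kC_J(P)\bar e$.

For $g\in C_{J\cap H}(P)$ we have $\psi_g=1$, and so $g\xi g^{-1}=\zeta(g)\xi$. As these elements centralise $Z(P)$, the map $g\mapsto\zeta(g)$ is a homomorphism into $1+\operatorname{rad}kZ(P)$. This group has $p$-power exponent. Thus every $p$-regular element of $C_{J\cap H}(P)$ commutes with $\xi$.

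Since $P\trianglelefteq J\cap H$, the block idempotent $\bar\gamma'$ is a linear combination of such elements. Also $\gamma x=x\gamma'$ for all $x\in X_J$. Therefore
$$\operatorname{Br}_P(\gamma)\bar e\,\xi=\xi\bar\gamma'=\bar\gamma'\xi,$$
and (ii) follows.

### Step 7. Degrees

The right $\mathcal OP$-modules $Y$ and $Y'$ are free of ranks $m$ and $m'$. So $X\otimes_L-$ multiplies ranks by $m/m'$.

The central elements $z=\operatorname{Tr}_P^N(i_P)$ and $z'=\operatorname{Tr}_P^L(j)$ act by scalars on $M(Y)$ and $M(Y')$. Taking traces, these scalars are
$$\omega=|N:P|\operatorname{rk}(V)/m,\qquad\omega'=|L:P|/m'.$$
Here $\omega'$ is a unit, because the simple $kL\bar e$-module is projective for $L/P$. We also have
$$\operatorname{Br}_P(z)\bar e=\operatorname{Tr}_P^{N_N(P)}(\bar j)\,\bar e=\bar z'.$$
The map $a\mapsto\operatorname{Br}_P(a)\bar e$ is a homomorphism between the local algebras $Z(\mathcal ONb)$ and $Z(kL\bar e)$. Hence $\omega\equiv\omega'\pmod p$. Since $\omega/\omega'=\kappa\operatorname{rk}V$ and $\operatorname{rk}V\equiv\pm1$, we obtain (iii). This proves Theorem 4.1. ∎

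## 5. Proof of Theorem B

Galois conjugate blocks have the same defect groups, so $A=GN_A(D)=GA'$. Put $\hat A'=A'\times\langle F\rangle$. Any two defect groups of $\beta$ that meet $N$ in $P$ are $G'$-conjugate. By the first main theorem, $\beta$ and $\beta'$ therefore have the same stabiliser $\Gamma$ in $\hat A'$. Since $A$ fixes $[\beta]$, we have $\hat A'=\Gamma\langle F\rangle$. Thus $A'$ fixes $[\beta']$.

Let $b'$ be a block of $N_N(P)$ covered by $\beta'$. It has defect group $P$ by (F4). By Harris–Knörr, $\beta$ covers $b=b'^{\,N}$, so $b$ is nilpotent. Let $e$ be a block of $C_N(P)$ covered by $b'$. Then $(P,e)$ is a maximal $b$-Brauer pair. Take $H$ and $X$ from Theorem 4.1.

The blocks of $C_N(P)$ covered by $\beta'$ form one $G'$-orbit, so $\Gamma=G'H_\beta$. Define the $\Gamma$-bimodule
$$\mathbf X=\beta\cdot\operatorname{Ind}_{\Delta(N,H_\beta)}^{\Delta(G,\Gamma)}X.$$
Let $G\le J\le A_\beta$. Conjugacy of maximal Brauer pairs gives $J_b=N(J\cap H)$. Since $\Delta(G,\Gamma)=(G\times G')\Delta(N,H_\beta)$, Mackey's formula gives
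$$\mathbf X_J\cong\beta\,\mathcal OJ\otimes_{J_b}X_{J_b}\otimes_{J\cap H}\mathcal OJ'.\tag{5.1}$$

Without the factor $\beta$, the right side is the composite of $X_{J_b}$ with two Fong–Reynolds equivalences. It is a Morita bimodule between the blocks of $J$ covering $b$ and the blocks of $J'$ covering $e$. If $\gamma$ and $\gamma'$ correspond under it, then $\gamma b$ and $\gamma'e$ correspond under $X_{J_b}$. Theorem 4.1(ii) gives $\operatorname{Br}_P(\gamma)\bar e=\bar\gamma'\bar e\ne0$. Hence $\operatorname{Br}_P(\gamma)\bar\gamma'\neq0$, that is, $\gamma=\gamma'^{\,J}$.

Thus $\mathbf X$ is a Morita $(\mathcal OG\beta,\mathcal OG'\beta')$-bimodule satisfying (ii). By (5.1) it multiplies degrees by
$$\frac{|G:G_b|}{|G':G\cap H|}\cdot\frac m{m'}=\frac{|G:G'|}{\kappa},$$
which gives (iii).

It remains to descend. Induce $\mathbf X$ from $\Delta(G,\Gamma)$ to $\Delta(G,\hat A')$. The result $\hat{\mathbf X}$ is a direct sum of Frobenius twists of $\mathbf X$, one for each Galois conjugate of $\beta$, and equally one for each conjugate of $\beta'$. It is therefore a Morita $(\mathcal OG[\beta],\mathcal OG'[\beta'])$-bimodule.

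The diagonal copy of $C_A(G)$ is normal in $\Delta(G,\hat A')$. It lies in $\Delta(N,H_\beta)$ and acts trivially on $X$. So it acts trivially on $\hat{\mathbf X}$.

Finally, $F$ acts on $\hat{\mathbf X}$ by a semilinear bijection commuting with $\Delta(G,A')$. By (F5), its fixed points form an $A'$-bimodule $X_0$ over $\mathbb Z_p$ with $\mathcal O\otimes X_0\cong\hat{\mathbf X}$. Since $\mathcal O$ is faithfully flat over $\mathbb Z_p$, the bimodule $X_0$ is a Morita bimodule. It has all the required properties. ∎

## 6. Proof of Theorem A

**The hypothesis $(\ast)$.** Suppose a defect group $D_B$ meets the $p$-solvable radical in more than $Z$. Let $N_r/Z$ be the terms of the upper $p$-series of $G/Z$, with $N_0=Z$. They are normal in $A/Z$. Take $r$ least with $D_B\cap N_r\ne Z$. Then $N_r/N_{r-1}$ is a $p$-group. By (F4), the blocks of $N_{r-1}$ covered by $B$ have the central defect group $Z$, so they are nilpotent. By (F2) and (F4), $(\ast)$ holds with $N=N_r$.

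**Part (1).** Proposition 3.1 applies by (F4). Take matched representatives $(\sigma,\beta)$ and $(\tau,\beta')$ with common defect group $D$. Put
$$K=G_\sigma,\quad K'=G_\tau,\quad E=A_{\sigma,[\beta]},\quad E'=E\cap A_\tau=N_E(D\cap N).$$
By Lemma 3.2, Theorem B applies to $N_\sigma\le K\trianglelefteq E$. It gives a Morita $E'$-bimodule $X$ over $\mathbb Z_p$, and shows that $E'=A_{\tau,[\beta']}$. The bimodule $X_E$ is the required extension. Morita equivalences over $\mathcal O$ preserve decomposition matrices. This proves (1).

**The bijection, (c) and (d).** The functor $X\otimes_{\mathbb Z_pK'}-$ gives an $E'\times\mathcal H$-equivariant bijection $\chi\mapsto\vartheta$ between the characters of $[\beta']$ and those of $[\beta]$. It takes $\operatorname{Irr}(\beta')$ to $\operatorname{Irr}(\beta)$. By Theorem B(iii), it preserves defects and satisfies (d).

Galois equivariance gives $\mathbb Q_p(\vartheta)=\mathbb Q_p(\chi)$. Over this field, $X$ induces a Morita equivalence between the central simple components belonging to $\vartheta$ and $\chi$. This proves (c).

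The $G$-orbits of pairs (chain, character) lying over the orbit of $(\sigma,\beta)$ are parametrised by $\operatorname{Irr}(\beta)$, and similarly for $(\tau,\beta')$. The two matched orbits have the same stabiliser in $A\times\mathcal H$, namely $G\cdot(E'\times\mathcal H)_{\beta'}$. We may therefore choose $X$ for one matched pair in each $A\times\mathcal H$-orbit and transport the bijection. Orienting each pair from even to odd length defines $\Omega$. Properties (a)–(d) are preserved by transport.

**Property (b).** Replace $E,E'$ by the stabilisers of $\vartheta^{\mathcal H},\chi^{\mathcal H}$. By [NSV, Definition 1.5] and [C2], the relation $(E,K,\vartheta)_{\mathcal H}\ge_b(E',K',\chi)_{\mathcal H}$ means the following.

1. $E=KE'$, $C_E(K)\le E'$, and $(E'\times\mathcal H)_\vartheta=(E'\times\mathcal H)_\chi$.
2. There are projective representations $\mathcal P$ of $E_\vartheta$ and $\mathcal P'$ of $E'_\chi$ over $\mathbb Q^{\rm ab}$, associated with $\vartheta$ and $\chi$. Their factor sets take root of unity values and agree on $E'_\chi$. They give the same scalars on $C_E(K)$.
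3. For $a\in(E'\times\mathcal H)_\chi$, the normalised functions on $E_\vartheta/K\cong E'_\chi/K'$ defined by the similarities $\mathcal P^a\sim\mu_a\mathcal P$ and $\mathcal P'^{\,a}\sim\mu'_a\mathcal P'$ are equal.
4. The blocks of $\vartheta,\chi$ have a common defect group $D$ with $N_K(D)\le K'$. For $K\le J\le E_\vartheta$, the bijection $\operatorname{Irr}(J\cap E'\mid\chi)\to\operatorname{Irr}(J\mid\vartheta)$ given by $\operatorname{tr}(\mathcal Q\otimes\mathcal P')\mapsto\operatorname{tr}(\mathcal Q\otimes\mathcal P)$ agrees with block induction.

Condition 1 and the first sentence of condition 4 follow from what we have proved. For the rest we use a construction in the spirit of Marcus and Minuță [MM].

Choose $\mathcal P'$ over $\mathbb Q^{\rm ab}$ with root of unity factor set [NSV, §1], and let it act on a $\overline{\mathbb Q}_p$-space $V$. Define $\mathcal P=\Phi(\mathcal P')$ on $X\otimes_{\mathbb Z_pK'}V$ by
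$$\mathcal P(gh)(x\otimes v)=g\,{}^hx\otimes\mathcal P'(h)v\qquad(g\in K,\ h\in E'_\chi).$$
The axioms of an $E'$-bimodule show that $\mathcal P$ is well defined, is associated with $\vartheta$, and has the same factor set as $\mathcal P'$. It lifts to a representation of a finite central extension, so it can be written over $\mathbb Q^{\rm ab}$. The scalars on $C_E(K)$ agree by Theorem B(i). This proves condition 2.

The construction $\Phi$ preserves similarity and commutes with multiplication by normalised functions on $E'_\chi/K'$. It commutes with Galois conjugation because $X$ is defined over $\mathbb Z_p$. It commutes with conjugation by $h\in E'$ through the map $x\otimes v\mapsto{}^hx\otimes v$. Therefore
$$\mathcal P^a\sim\Phi(\mathcal P'^{\,a})\sim\mu_a'\mathcal P,$$
which is condition 3.

Finally, $\mathcal Q\otimes\mathcal P|_J$ is the image of $\mathcal Q\otimes\mathcal P'|_{J\cap E'}$ under $X_J$. So condition 4 follows from Theorem B(ii).

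**Property (a).** We have obtained $(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_{G_\sigma}(A_{\tau,\chi},G_\tau,\chi)$. Put $A_1=GA_{\sigma,\vartheta}=GA_{\tau,\chi}$. Every term of $\tau$ lies in $D$, so
$$C_{A_1}(D)\le(A_1)_\tau=A_{\tau,\chi}.$$
In particular, $C_{A_1}(G)$ lies in $A_{\tau,\chi}$ and centralises $G_\sigma$. Hence $\mathcal P$ and $\mathcal P'$ give the same scalars on it. The block condition for $G\le J\le A_1$ follows from that for $J_\sigma$, by transitivity of block induction. Thus the same pair affords $\sim_G$. ∎

## 7. Proof of Theorem C

Say that a finite group $K$ satisfies **(iAM)** if the following holds. Whenever $K\trianglelefteq E$ and $b$ is a block of $K$ with defect group $P$ and Brauer correspondent $b'$, there is an $N_E(P)_b$-equivariant bijection $\theta\mapsto\theta'$ between the height zero characters of $b$ and of $b'$ such that
$$(E_\theta,K,\theta)\sim_K(N_E(P)_\theta,N_K(P),\theta').$$
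For $p=2$, every finite group satisfies (iAM). This follows from the reduction of Navarro and Späth [NS, Theorem 7.1] and Ruhstorfer's verification for simple groups [Ru]; see also [R2].

Apply Proposition 3.1, and take matched pairs $(\sigma,\beta)$ and $(\tau,\beta')$ with defect group $D$. The group $P=D\cap N$ is abelian, because $D$ lies in a defect group of $\beta^G$. Put
$$K=G_\sigma,\quad K'=G_\tau,\quad E=A_{\sigma,\beta},\quad E'=N_E(P),\quad K^\circ=N_\sigma K',\quad E^\circ=N_\sigma E'.$$
As in Section 5, $E=KE'$ and $E'$ fixes $\beta'$. Also $\beta$ covers a block $b$ of $N_\sigma$ with defect group $P$ whose Brauer correspondent $b'$ is covered by $\beta'$.

By Kessar and Malle [KM], all characters of $b$ and $b'$ have height zero. So (iAM) gives an $E'$-equivariant, defect preserving bijection between all characters of the $E'$-conjugates of $b$ and all characters of the $E'$-conjugates of $b'$. It satisfies $\sim_{N_\sigma}$ inside $E^\circ$.

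Since $E^\circ=N_\sigma E'$ and $C_{E^\circ}(P)\le E'$, we can apply [R1, Proposition 2.10]. It lifts such a bijection to the characters of $K^\circ$ and $K'$ lying above these sets, preserving equivariance, defects and block isomorphism of triples. Put $\beta^\circ=\beta'^{\,K^\circ}$. By Harris–Knörr, the lift restricts to a bijection $\operatorname{Irr}(\beta^\circ)\to\operatorname{Irr}(\beta')$, $\psi\mapsto\chi$, with
$$(E^\circ_\psi,K^\circ,\psi)\sim_{K^\circ}(E'_\chi,K',\chi).\tag{7.1}$$

The Frattini argument gives $E_b\le E^\circ$. By Fong–Reynolds, $\psi\mapsto\vartheta=\psi^K$ is an $E'$-equivariant, defect preserving bijection $\operatorname{Irr}(\beta^\circ)\to\operatorname{Irr}(\beta)$. For the same reason, induction is a bijection
$$\operatorname{Irr}(J\cap E^\circ\mid\psi)\to\operatorname{Irr}(J\mid\vartheta)\qquad(K\le J\le E_\vartheta).$$
Also $E_\vartheta=KE^\circ_\psi$ and $C_E(D)\le E'$. These are the hypotheses under which [R1, Proposition 2.8] carries (7.1) through induction. It gives $(E_\vartheta,K,\vartheta)\sim_K(E'_\chi,K',\chi)$.

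The last paragraph of Section 6 converts this relation into $\sim_G$. Transporting these bijections along the $A_B$-orbits of matched pairs, as in Section 6, proves CTC for $B$. ∎
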